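\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CP}{{\cal P}}
\newcommand{\CW}{{\cal W}}
\newcommand{\half}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Minimum variational principles for time-harmonic waves in media with localized dissipation, and principles of Hashin--Shtrikman type for media with none}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
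The minimum principles of Milton and Willis for time-harmonic waves require dissipation at every point; in a lossless phase their trial fields have to be exact solutions. We show that a change of variables can move dissipation into the lossless part of a body without altering the minimum value. For acoustics with a real Lipschitz density and any bounded passive compressibility, dissipation on any set of positive measure then gives a minimum principle with a bounded, local, convex quadratic integrand, at every frequency. Examples show that these hypotheses cannot simply be dropped. For elastodynamics, acoustics and electromagnetism with measurable moduli and no dissipation hypothesis, the Hashin--Shtrikman functional gives a minimum principle, away from resonance, once finitely many squares are added to it. The least number of squares is determined.
\end{abstract}

\section{Introduction}

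The natural stationary principles for time-harmonic waves are of saddle type. Cherkaev and Gibiansky (1994) turned their quasistatic versions into minimum principles by a partial Legendre transform, and Milton, Seppecher and Bouchitt\'e (2009) did the same at finite frequency. Milton and Willis (2010) admitted general boundary conditions and derived principles of Hashin--Shtrikman type. Applications include finite element schemes (Richins and Dobson 2012) and scattering by lossy inclusions (Milton 2017).

Three features make these principles useful. The trial fields are one real displacement and one real stress, subject only to differential constraints. The integrand is local and convex. The minimum is a physical response of the body, so that each trial field gives a bound. However, the integrand contains the inverse of the imaginary part of the moduli. Milton and Willis could therefore include a lossless phase only by requiring the trial fields to solve the wave equation exactly within it.

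Other approaches avoid dissipation by giving up some of these features. One can add a multiple of the squared residual to the stationary functional, as in the bounds of Barnsley and Robinson (1974). For the homogeneous Helmholtz equation in a star-shaped domain with an absorbing boundary, Moiola and Spence (2014) found a coercive nonsymmetric formulation, and Makrakis et al.\ (2025) found coercive augmented Lagrangians. Both involve the full complex field and its Laplacian. Acharya (2026) obtained convex but degenerate principles for dual fields in the time domain. Milton (2018) used null Lagrangians and their generalizations to verify coercivity of the original form, a property which a large lossless region destroys.

Here we keep all three features, by making a differential change of variables before the Legendre transform (section 3). The main result is Theorem 3, for acoustics. If the density is real and Lipschitz, possibly anisotropic, then \emph{any} nonzero dissipation in the compressibility yields a local, coercive minimum principle. There is no restriction on the frequency, the shape of the body or the trapping of rays. The integrand depends on the compressibility only through its value at the point in question, so one integrand serves for all arrangements of the phases that respect given bounds. The theorem also covers all the strictly dissipative acoustic media of Milton and Willis.

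For elastodynamics we obtain local principles for small lossless inclusions and for certain lossless cores of any size. We also show that the unrestricted analogue of Theorem 3 is false for changes of variables of this kind. A general result holds instead for the Hashin--Shtrikman principle (Theorem 2). It applies to all three physical settings and needs neither dissipation nor smoothness. It adds finitely many squares to the functional, and their number is the least possible.

Several tools are borrowed. The changes of variables are built from multipliers of the kind used by Morawetz and Ludwig (1968); for variable coefficients see Graham, Pembery and Spence (2019). Their existence is reduced by duality to a unique continuation property. This is proved by adapting an argument of de Figueiredo and Gossez (1992) and the frequency function of Almgren and of Garofalo and Lin (1986), with weights as in Zhu (2016). Theorem 2 rests on Birman--Schwinger counting, and on the device by which Rosenberg, Spruch and O'Malley (1960) removed finitely many negative directions in potential scattering. Related inequalities, valid up to finitely many dimensions, were found for the Helmholtz equation by Harrach, Pohjola and Salo (2019).

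\section{Preliminaries}

The body occupies a bounded connected Lipschitz domain $\Omega\subset\mathbb R^d$, $d\ge2$. The time factor is $e^{i\omega t}$ with $\omega>0$. Single and double primes denote real and imaginary parts. Put
\begin{equation}
\CD u=(Tu,u),\qquad Z=\diag(C,-\omega^2\rho),\qquad
a(u,v)=\int_\Omega \CD v\cdot Z\,\CD u\,dx,
\end{equation}
with no complex conjugation. In elastodynamics $Tu$ is the strain, $C$ the elasticity tensor and $\rho$ the density. In acoustics $u$ is the pressure, $T=\nabla$, and $C$, $\rho$ stand for the inverse density $r$ and the compressibility $k$. The moduli are bounded, measurable and complex symmetric. The forms $a'$ and $a''$ are those of $Z'$ and $Z''$. For a real symmetric matrix field, $P\gg0$ means $P\ge cI$ almost everywhere for some $c>0$.

Let $V$ be the space of real $H^1$ fields whose prescribed components vanish on $\partial\Omega$. These components may vary from point to point, so Dirichlet, Neumann and mixed conditions are included. The norm is $\|v\|=\|\CD v\|_{L^2}$, which by Korn's inequality is equivalent to the $H^1$ norm. The problem is to find $u\in V+iV$ with
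\begin{equation}\label{prob}
a(u,v)=\ell(v)\quad\hbox{for all }v\in V,
\end{equation}
where the load $\ell$ accounts for body forces and tractions. Nonzero prescribed displacements are removed by subtracting an extension of them that is smooth inside $\Omega$. This changes $\ell$, and the functional below, by known terms. The body is \emph{nonresonant} if $\ell=0$ implies $u=0$. The real and imaginary parts of \eqref{prob} are
\begin{equation}\label{parts}
a'(u',v)-a''(u'',v)=\ell'(v),\qquad a''(u',v)+a'(u'',v)=\ell''(v).
\end{equation}

The quantity to be characterized is the stationary value
\begin{equation}\label{resp}
\CW(\ell)=\Imag\{\half a(u,u)-\ell(u)\}=-\half\Imag\ell(u).
\end{equation}
For a real load, $\omega\CW$ is the mean dissipated power. Since $\CW(i\ell)=-\CW(\ell)$, a minimum principle for $\CW$ gives bounds from both sides. In this notation the result of Milton and Willis is that, if $Z''\gg0$, then $\CW(\ell)$ is the minimum of
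\begin{equation}\label{MW}
\half\int_\Omega\bigl[\CD w\cdot Z''\CD w+(Z'\CD w-\Sigma)\cdot(Z'')^{-1}(Z'\CD w-\Sigma)\bigr]dx-\ell''(w)
\end{equation}
over $w\in V$ and real $\Sigma\in L^2$ with $\int\Sigma\cdot\CD v=\ell'(v)$ for all $v\in V$. Here $\Sigma$ consists of a stress and an inertial force. Its constraint is the equation of motion together with the traction conditions.

\section{Minimum variational principles for elastodynamics}

Theorem 1 below applies equally to acoustics. In this section and in section 5 we assume only that
\begin{equation}\label{passive}
Z''\ge0,\qquad C'+t_0C''\gg0\quad\hbox{for some }t_0\ge0.
\end{equation}
Then $(1-it_0)a$ is coercive up to a compact term, so the Fredholm alternative holds for \eqref{prob}.

Let $O\subset\Omega$ be an open set, possibly empty, on which $C$ is real and locally Lipschitz. Consider the operator
\begin{equation}\label{M}
Mq=X\cdot\nabla q+nq,
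\end{equation}
where $n$ is a real Lipschitz function and $X$ is a real Lipschitz vector field with compact support in $O$. It maps the dense subspace $V_1=V\cap H^2_{\rm loc}(O)$ into $V$. Call a load \emph{regular} if within $O$ it is given by a locally square integrable function. All boundary loads are regular. For a regular load, $u'$ and $u''$ lie in $V_1$ by interior elliptic regularity, and $\ell''(Mv)$ extends to a bounded functional of $v\in V$.

The substitution $u'=w+Mq$, $u''=q$ turns the functional in \eqref{resp} into
\[
\half a''(w,w)+a'(w,q)+a''(w,Mq)-\half R(q)-\ell''(w)-\ell'(q)-\ell''(Mq),
\]
where
\begin{equation}
R(q)=a''(q,q)-a''(Mq,Mq)-2a'(q,Mq).
\end{equation}
The dissipation of $q$ has been replaced by $R(q)$, which can be positive where the medium is lossless. Suppose there are bounded real matrix fields $m$ and $Q$ such that, for $q\in V_1$,
\begin{gather}
Z''\CD(Mq)=Z''m\,\CD q,\label{m}\\
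R(q)=\int_\Omega\CD q\cdot Q\,\CD q\,dx,\qquad Q\gg0.\label{Q}
\end{gather}
Condition \eqref{m} is automatic if $X=0$. It is also automatic in acoustics, because $C''=0$ on the support of $X$. With $Y=Z'+m^TZ''$, a Legendre transform in $\CD q$ leads to
\begin{equation}\label{J}
J(w,\Sigma)=\half\int_\Omega\bigl[\CD w\cdot Z''\CD w+(Y\CD w-\Sigma)\cdot Q^{-1}(Y\CD w-\Sigma)\bigr]dx-\ell''(w).
\end{equation}
The admissible fields are $w\in V$ and real $\Sigma\in L^2$ with
\begin{equation}\label{adm}
\int_\Omega\Sigma\cdot\CD v\,dx=\ell'(v)+\ell''(Mv)\quad\hbox{for all }v\in V.
\end{equation}
The choice $M=0$, $Q=Z''$ returns \eqref{MW}.

\begin{theorem}
If \eqref{m} and \eqref{Q} hold, the body is nonresonant. For each regular load, $J$ has a unique admissible minimizer $(w_*,\Sigma_*)$, the minimum is $\CW(\ell)$, and for some $c>0$ all admissible fields satisfy
\begin{equation}\label{coerc}
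J(w,\Sigma)-\CW(\ell)\ge c\bigl(\|w-w_*\|^2+\|\Sigma-\Sigma_*\|_{L^2}^2\bigr).
\end{equation}
The solution of \eqref{prob} is recovered locally from
\begin{equation}\label{decode}
\CD u''=Q^{-1}(Y\CD w_*-\Sigma_*),\qquad u'=w_*+Mu''.
\end{equation}
\end{theorem}

To prove this, first let $\ell=0$. Then $\Imag a(u,\bar u)=0$ gives $Z''\CD u'=Z''\CD u''=0$, and \eqref{parts} gives $a'(u',\cdot)=a'(u'',\cdot)=0$. Hence $R(u')\le0$ and $R(u'')\le0$, so $u=0$. Thus \eqref{prob} is well posed.

For a regular load put $q=u''$ and define $w_*$, $\Sigma_*$ by \eqref{decode}. For $v\in V_1$, polarization of \eqref{Q} gives
\begin{align*}
\int_\Omega\Sigma_*\cdot\CD v\,dx
&=a'(w_*,v)+a''(w_*,Mv)-a''(q,v)\\
&\qquad+a''(Mq,Mv)+a'(q,Mv)+a'(Mq,v)\\
&=\{a'(u',v)-a''(q,v)\}+\{a''(u',Mv)+a'(q,Mv)\}.
\end{align*}
By \eqref{parts} this is \eqref{adm}. Any other admissible pair is $(w_*+v,\Sigma_*+\tau)$ with $v\in V$ and $\tau$ orthogonal to $\CD V$. The first variation of $J$ is
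\[
a''(w_*,v)+\int_\Omega\CD q\cdot(Y\CD v-\tau)\,dx-\ell''(v)
=a''(u',v)+a'(q,v)-\ell''(v)=0.
\]
Take $v=w_*$, $\tau=0$ here, take $v=q$ in \eqref{adm}, and subtract. The result is
\[
a''(w_*,w_*)+R(q)=\ell''(w_*)-\ell'(q)-\ell''(Mq).
\]
Therefore $J(w_*,\Sigma_*)=-\half\{\ell''(u')+\ell'(u'')\}=\CW(\ell)$, and the excess of $J$ over this value is $\half E^2$, where
\[
E^2=a''(v,v)+\int_\Omega(Y\CD v-\tau)\cdot Q^{-1}(Y\CD v-\tau)\,dx.
\]
For $y\in V_1$, the Cauchy--Schwarz inequality and \eqref{m} bound each of
\[
a''(v,y),\qquad a''(v,My),\qquad
a'(v,y)+a''(v,My)=\int_\Omega\CD y\cdot(Y\CD v-\tau)\,dx
\]
by a constant times $E\|y\|$. The same bound then holds for $a(v,y)$. Well-posedness bounds $\|v\|$ by a multiple of $E$, and the bound on $\tau$ follows. This proves \eqref{coerc} and the theorem.

It remains to find $M$. Suppose $C'\gg0$, and $-\rho''\gg0$ outside a compact set $\Psi\subset\Omega$, within which the body may be lossless. It suffices to find an operator $M_0$ obeying \eqref{m} for which $a'(q,M_0q)$ is the integral of a bounded quadratic form in $\CD q$ with two properties. The form must be uniformly positive on $\Psi$, and its part quadratic in the derivatives must be uniformly positive on $\Omega$. Adding a large multiple of $\CD q\cdot Z''\CD q$ then makes it uniformly positive everywhere. For $M=-\half\epsilon M_0$ the term $a''(Mq,Mq)$ is of order $\epsilon^2$, so \eqref{Q} holds for small $\epsilon>0$. We give two cases, writing $e$ for the strain of $q$.

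\medskip
\noindent\emph{Small inclusions with measurable moduli.} Let $\Psi$ be covered by finitely many disjoint closed balls in $\Omega$ of radius at most $h$, on which $C'\ge c$ and $\rho'\le\rho_0$, where $2\omega h<(c/\rho_0)^{1/2}$. Take $M_0=1$. If $y$ is position relative to the centre of a ball, then in that ball
\begin{align*}
\dv\{(y\cdot q)q+\half|q|^2y\}&=(1+\tfrac d2)|q|^2+2y\cdot eq+(y\cdot q)\tr e\\
&\ge(1+\tfrac d2)\bigl(|q|^2-2h|e||q|\bigr).
\end{align*}
Cut off the field in braces just outside each ball, multiply by $2\omega^2\rho_0/(1+\frac d2)$, and add its divergence to the integrand of $a'(q,q)$. The integral and the terms quadratic in $e$ are unchanged. On $\Psi$ the new integrand is at least $c|e|^2+\omega^2\rho_0|q|^2-4h\omega^2\rho_0|e||q|$, which is positive definite.

\medskip
\noindent\emph{A core of any size, at any frequency.} Suppose that on a neighbourhood $O$ of $\Psi$ the tensor $C$ is real, $C$ and $\rho'$ are Lipschitz, $C-x\cdot\nabla C\gg0$ and $\rho'+x\cdot\nabla\rho'\gg0$. This includes constant moduli of any anisotropy. Take $\chi,\zeta\in C_c^\infty(O)$ with $\chi=1$ near $\Psi$ and $\zeta=1$ on the support of $\chi$. Append to $\CD q$ the component $\zeta W$, where $W$ is the skew part of $\nabla q$, and let $Z$ vanish on it. Trial stresses may then have a skew part in $O$. The proof of Theorem 1 is unaffected, and \eqref{m} holds for $M_0=\chi x\cdot\nabla+n$.

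Integrate by parts the terms of $a'(q,M_0q)$ containing $e\cdot C(x\cdot\nabla e)$ and $q\cdot\rho'(x\cdot\nabla q)$. In an open set where $\chi=1$ and $n=(d-1)/2$, the integrand becomes
\[
\half e\cdot(C-x\cdot\nabla C)e+\half\omega^2q\cdot(\rho'+x\cdot\nabla\rho')q.
\]
Add a small positive multiple of $\dv\{\zeta^2(q\dv q-q\cdot\nabla q)\}$. This is a bounded form in $(e,\zeta W,q)$ with leading part $\zeta^2\{(\tr e)^2-|e|^2+|W|^2\}$. Finally choose $n\ge(d-1)/2$, with equality near $\Psi$, and with $n$ large outside the interior of $\{\chi=1\}$. Both required properties then hold.

\medskip
\noindent\emph{An obstruction.} Some restriction is unavoidable. Let $\Psi\subset\Omega$ be a closed ball with constant, real, positive definite moduli, and let $Z''\gg0$ outside it. Let $\omega$ be an eigenfrequency of the ball with its surface clamped. The body is nonresonant, since an unforced solution vanishes outside $\Psi$ and is thus a compactly supported solution of a system with constant coefficients. Yet \eqref{m} and \eqref{Q} cannot hold on $C_c^\infty(\Omega)$ for any first order $M$ with Lipschitz coefficients, nor for any differential operator $M$ with smooth coefficients.

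Indeed, \eqref{m} makes $M$ bounded in $H^1$ on fields supported outside $\Psi$. Rapidly oscillating fields show that the coefficients of all derivatives in $M$ vanish there. They therefore vanish on $\partial\Psi$, to first order in the Lipschitz case and to infinite order in the smooth case. Let $q$ be the clamped mode, which is smooth in $\Psi$, and let $q_j$ be obtained by cutting it off at distance $1/j$ from $\partial\Psi$. Then $q_j\to q$ and $Mq_j\to Mq$ in $H^1_0$ of the ball. Hence $R(q_j)\to-2a'(q,Mq)=0$, contrary to \eqref{Q}.

\section{Related principles of Hashin--Shtrikman type}

Write $F=(\CD w,\Sigma)$ and let $(\cdot,\cdot)$ be the $L^2$ inner product. Then $J=\half(F,\CL F)-\ell''(w)$, where
\begin{equation}\label{L}
\CL=\begin{pmatrix}Z''+Y^TQ^{-1}Y&-Y^TQ^{-1}\\-Q^{-1}Y&Q^{-1}\end{pmatrix}.
\end{equation}
Admissible fields differ by elements of $\CF=\CD V\times(\CD V)^\perp$. Let $\Gamma$ be the orthogonal projection onto $\CF$. Choose a bounded comparison medium $\CL_0$ with $\Delta=\CL_0-\CL\gg0$, and define on $\CF$ the self-adjoint operators
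\begin{equation}
K_s=\Gamma(\CL_0-s\Delta),\qquad 0\le s\le1.
\end{equation}
Suppose $K_0$ is invertible and put $\CH=K_0^{-1}\Gamma$. Let $J_0$ be $J$ with $\CL_0$ in place of $\CL$, and let $F_0$ be its admissible stationary point. For a polarization $\Pi$, the expression $J_0(F)+(\Pi,F)+\half(\Pi,\Delta^{-1}\Pi)$ is stationary at $F=F_0-\CH\Pi$, where it equals
\begin{equation}\label{HS}
\Phi(\Pi)=J_0(F_0)+(\Pi,F_0)+\half(\Pi,\CA\Pi),\qquad \CA=\Delta^{-1}-\CH.
\end{equation}
This is the Hashin--Shtrikman functional. It is stationary when $\CA\Pi+F_0=0$, that is, when $\Pi=-\Delta F$. In that case $F$ is stationary for $J$ and $\Phi(\Pi)=J(F)$.

Whenever Theorem 1 applies, $\CL$ is bounded, so $\CL_0$ can be taken constant. Exchanging the minima over $F$ and $\Pi$ then gives $\min\Phi=\CW(\ell)$. No such $\CL_0$ exists for \eqref{MW} in the presence of a lossless phase.

We now discard \eqref{passive} and take $M=0$, $Y=Z'$, $Q=Z''$. Replacing $Z$, $\ell$, $u$ by $e^{i\theta}Z$, $e^{i\theta/2}\ell$, $e^{-i\theta/2}u$ preserves both \eqref{prob} and $\CW$. Assume that after such a replacement
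\begin{equation}\label{signs}
C''\gg0,\qquad\hbox{and either}\quad -\rho''\gg0\quad\hbox{or}\quad\rho''\gg0.
\end{equation}
The first alternative is that of Milton and Willis. The second holds, with $\theta=\pi/2$, for \emph{every} medium whose original moduli satisfy $C'\gg0$ and $\rho'\gg0$, whatever its loss or gain.

After reordering components, $\CL=\diag(\CC,\CP)$. Here $\CC\gg0$ acts on strain and stress, and $\CP$ is uniformly definite with the sign of $-\rho''$. Take $\CL_0=\diag(\CC_0,\CP_0)$ with uniformly definite blocks of the same signs and with $\Delta\gg0$. Constant blocks will do; in the second alternative $\CP_0$ can be a small negative multiple of the identity. It is shown below that $K_0$ is Fredholm. It can thus be made invertible by adding an arbitrarily small multiple of the identity to $\CL_0$, and we suppose this done.

\begin{theorem}
Assume \eqref{signs} and that the body is nonresonant. Then
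\begin{equation}\label{N}
N=\sum_{0<s<1}\dim\ker K_s
\end{equation}
is finite, and there are piecewise constant polarizations $\Pi_1,\dots,\Pi_N$ with $(\Pi_i,\CA\Pi_j)=-\delta_{ij}$. For any such choice,
\begin{equation}\label{HSN}
\CW(\ell)=\min_{\Pi\in L^2}\Bigl\{\Phi(\Pi)+\sum_{j=1}^N(\Pi_j,\CA\Pi+F_0)^2\Bigr\}
\end{equation}
for every load. The functional is coercive and its minimizer is the true polarization. No quadratic correction of rank less than $N$ makes $\Phi$ bounded below. In particular, $\Phi$ itself has a minimum if and only if $N=0$.
\end{theorem}

The proof uses one property of the closed operator $T$ with domain $V$:
\begin{equation}\label{compact}
V\cap(\ker T)^\perp\ \hbox{embeds compactly in }L^2.
\end{equation}
In elastodynamics and acoustics this follows from Rellich's theorem. It implies that $T(1+T^*T)^{-1}$ is compact. That operator is the off-diagonal block of the orthogonal projection onto the graph $\CD V$. Let $S=\diag(I,\pm I)$ carry the signs of $\CC$ and $\CP$. It follows that $\Gamma S-S\Gamma$ is compact. Thus $\Gamma SK_s$ differs by a compact operator from $\Gamma S(\CL_0-s\Delta)$, which is coercive on $\CF$. Being self-adjoint, $K_s$ is therefore Fredholm for $0\le s\le1$.

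Next, stationary points of \eqref{MW} correspond one to one with solutions of \eqref{prob}. Variation of $\Sigma$ gives $\Sigma=Z'\CD w-Z''\CD q$ for some $q\in V$. The constraint and the variation of $w$ then give \eqref{parts} for $u=w+iq$. These steps are reversible. The stationary value is $\CW$, by the calculation in section 3, which did not use signs. In particular, nonresonance makes $K_1$ invertible.

Let $U:\CF\to L^2$ be multiplication by $\Delta^{1/2}$ and put $B=UK_0^{-1}U^*$. Then
\[
\CA=\Delta^{-1/2}(1-B)\Delta^{-1/2},\qquad K_s=K_0(1-sK_0^{-1}U^*U).
\]
For bounded operators, $1-A_1A_2$ is Fredholm if and only if $1-A_2A_1$ is, and their kernels have equal dimension. Hence $1-sB$ is Fredholm for $0<s\le1$, with nullity $\dim\ker K_s$. The spectrum of the bounded self-adjoint operator $B$ in $[1,\infty)$ thus consists of finitely many eigenvalues, of total multiplicity $N$, and omits $1$. So $\CA$ is invertible, and the largest dimension of a subspace on which it is negative definite is $N$. A correction of smaller rank vanishes along some direction in such a subspace, which proves that $N$ cannot be reduced.

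By density, such a subspace can be spanned by piecewise constant fields, and orthogonalization gives the $\Pi_j$. Write the difference between $\Pi$ and the true polarization as $\sum c_j\Pi_j+\Xi$, with $(\Pi_j,\CA\Xi)=0$ for all $j$. The functional in \eqref{HSN} is then
\[
\CW(\ell)+\half\sum c_j^2+\half(\Xi,\CA\Xi).
\]
On the space of such $\Xi$, the form of $\CA$ is nonnegative because $N$ is maximal. It is coercive there because $\CA$ is invertible and the decomposition is $\CA$-orthogonal. This completes the proof.

Setting $\Pi=-\Delta F$ in \eqref{HSN} gives a minimum principle with the same trial fields, stationary point and stationary value as \eqref{MW}. Its only nonlocal ingredients are the comparison operator $\CH$ and the $N$ squares.

\section{Variational principles for acoustics}

Now $V=\{q\in H^1(\Omega):q=0\hbox{ on }\partial\Omega_0\}$, where $\partial\Omega_0$ is any measurable part of the boundary. Fix $\omega$ and an inverse density $r$ with $r''\ge0$ and $r'+t_0r''\gg0$. Given bounded measurable functions $0\le\eta\le\kappa$, let $\CK$ be the class of all measurable compressibilities with
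\begin{equation}
|k|\le\kappa,\qquad -k''\ge\eta.
\end{equation}
Let $O\subset\Omega$ be an open set, possibly empty, on which $r$ is real and locally Lipschitz. Suppose that $\eta>0$ on a subset of positive measure of each component of $O$.

\begin{theorem}
Suppose that
\begin{equation}\label{H}
\int_\Omega(r'\nabla q\cdot\nabla q-\omega^2\kappa q^2)\,dx>0
\end{equation}
for every nonzero $q\in V$ such that $q=0$ in $O$, $\eta q=0$ and $r''\nabla q=0$. Then there is a single operator $M$ of the form \eqref{M} for which \eqref{m} and \eqref{Q}, and hence Theorem 1, hold for every $k\in\CK$. The matrix $Q$ at $x$ depends on $k$ only through $k(x)$, and $Q$ and $Q^{-1}$ are bounded uniformly over $\CK$.

In particular, if $r$ is real and Lipschitz and $\eta>0$ on some set of positive measure, the conclusion holds at every frequency with no further hypothesis.
\end{theorem}

The last assertion is the case $O=\Omega$, in which \eqref{H} is vacuous. It is also vacuous, with $O$ empty, for the strictly dissipative media of Milton and Willis.

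In the proof, a \emph{density} means a quadratic form in the independent variables $(\nabla q,q)$ with bounded measurable real coefficients. It is \emph{null} if its integral vanishes for every $q\in V$. The following version of Jacobi's classical criterion is proved in the appendix:
\begin{equation}\label{Jacobi}
\begin{minipage}{0.85\textwidth}
\emph{If a density $P$ satisfies $\int_\Omega P\,dx\ge c\|q\|^2$ on $V$ with $c>0$, then $P+\CN\gg0$ for some null density $\CN$.}
\end{minipage}
\end{equation}
Let $P_0=r''\nabla q\cdot\nabla q+\omega^2\eta q^2$. For $X$ and $n$ as in \eqref{M} and a bounded real function $f$, put
\begin{equation}\label{Rel}
\begin{split}
P_{X,n}[f]={}&r_{ij}\,\partial_iq\,\partial_jX_l\,\partial_lq-\half\partial_l(X_lr_{ij})\,\partial_iq\,\partial_jq\\
&+r'\nabla q\cdot(n\nabla q+q\nabla n)-\omega^2fq(X\cdot\nabla q+nq),
\end{split}
\end{equation}
with summation over repeated indices. Integration by parts gives Rellich's identity $\int P_{X,n}[k']=a'(q,X\cdot\nabla q+nq)$ for $q\in V_1$.

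It is enough to find $X$, $n$, a real $\lambda$ and a null density $\CN$ such that
\begin{equation}\label{LMI}
\lambda P_0+P_{X,n}[\pm\kappa]+\CN\gg0\quad\hbox{for both signs}.
\end{equation}
We may then suppose $\lambda>0$. Since \eqref{Rel} is affine in $f$, inequality \eqref{LMI} holds with $k'$ in place of $\pm\kappa$, with one constant $c$ for all $k\in\CK$. Set
\begin{gather*}
M=-\half\epsilon(X\cdot\nabla+n),\qquad
m\CD q=-\half\epsilon\,(n\nabla q+q\nabla n,\ X\cdot\nabla q+nq),\\
\CD q\cdot Q\CD q=\CD q\cdot(Z''-m^TZ''m)\CD q+\epsilon\,(P_{X,n}[k']+\CN).
\end{gather*}
The last expression integrates to $R(q)$. Also $\CD q\cdot Z''\CD q\ge P_0$, so for $\epsilon\lambda\le1$ we have $Q\ge\epsilon c-O(\epsilon^2)$ uniformly over $\CK$. A small $\epsilon$ gives the theorem.

Suppose then that \eqref{LMI} has no solution. Consider the Banach space of pairs of densities, one for each sign, with the $L^\infty$ norm. A single density is identified with the pair having it in both places. The left sides of \eqref{LMI} form a subspace which misses the open convex cone of uniformly positive pairs. By the Hahn--Banach theorem there is a continuous linear functional $\av{\cdot}$, nonnegative on nonnegative pairs, such that
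\begin{equation}\label{state}
\av{|\CD q|^2}=1,\qquad \av{P_0}=\av{P_{X,n}[\pm\kappa]}=\av{\CN}=0
\end{equation}
for all $X$, $n$ and null $\CN$. Applying \eqref{Jacobi} to $P+\delta|\CD q|^2$ and letting $\delta\to0$ shows that
\begin{equation}\label{transfer}
\av{P}\ge0\quad\hbox{whenever}\quad\int_\Omega P\,dx\ge0\ \hbox{ for all }q\in V.
\end{equation}
Thus $\av{\cdot}$ behaves like integration along a free oscillation that dissipates nothing, although it need not come from any field. We show that it nevertheless has a unique continuation property. Put $\alpha(A)=\av{1_Aq^2}$, a monotone and finitely additive set function. Call $x_0\in O$ \emph{flat} if $\alpha(B_s)=O(s^j)$ for every $j$ as $s\to0$, where $B_s$ is the ball of radius $s$ about $x_0$.

\medskip
\noindent\emph{Each component of $O$ contains a flat point.} For some $\delta>0$ the component contains a Lebesgue density point $x_0$ of $A=\{\eta\ge\delta\}$, and $\alpha(A)=0$ by \eqref{state}. For small $s$ let $\zeta$ be a cutoff equal to $1$ on $B_s$ and supported in $B_{2s}$, with $|\nabla\zeta|\le2/s$. Since
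\[
P_{0,\zeta^2}[\pm\kappa]=r\nabla(\zeta q)\cdot\nabla(\zeta q)-q^2\,r\nabla\zeta\cdot\nabla\zeta\mp\omega^2\kappa\zeta^2q^2,
\]
we have $\av{|\nabla(\zeta q)|^2}\le c_1s^{-2}\alpha(B_{2s})$. For an exponent $p>2$ close to $2$, the inequalities of H\"older and Sobolev give, for every $q\in V$,
\[
\int_{B_s\setminus A}q^2\,dx\le c_2s^2\bigl(s^{-d}|B_s\setminus A|\bigr)^{1-2/p}\int_\Omega|\nabla(\zeta q)|^2\,dx.
\]
By \eqref{transfer}, $\alpha(B_s)=\alpha(B_s\setminus A)\le o(1)\,\alpha(B_{2s})$. Iteration shows that $x_0$ is flat.

\medskip
\noindent\emph{The set function $\alpha$ vanishes near a flat point.} By an affine change of coordinates, which preserves the form of \eqref{Rel}, take the point to be $0$ and $r(0)=I$. Fix $s_0\le1$ with $\overline{B}_{s_0}\subset O$. For $0<s\le s_0$ put
\[
\psi=(s^2-|x|^2)_+,\qquad \gamma=\frac{x\cdot rx}{|x|^2},\qquad \xi=\frac{rx}{\gamma}.
\]
Then $\gamma$ and $\xi$ are Lipschitz, $\gamma=1+O(|x|)$, $\nabla\xi=I+O(|x|)$ and $\xi\cdot x=|x|^2$. Define
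\begin{align*}
H&=\av{\gamma\psi^2q^2},& D&=\av{\gamma\psi^2q\,\xi\cdot\nabla q},\\
G&=\av{\gamma\psi^2(\xi\cdot\nabla q)^2},& E&=\av{\psi^3r\nabla q\cdot\nabla q}.
\end{align*}
Positivity gives $D^2\le HG$. Since $\psi^2$ and $\psi^3$ are continuously differentiable in $s$ with values in $L^\infty$, the derivatives with respect to $s$ are
\[
\dot H=4s\av{\gamma\psi q^2},\qquad \dot E=6s\av{\psi^2r\nabla q\cdot\nabla q}.
\]
The functional annihilates each of the following three expressions, in which we have used $|x|^2=s^2-\psi$ on $B_s$:
\begin{align*}
P_{0,\psi^3}[\pm\kappa]&=\psi^3r\nabla q\cdot\nabla q-6\gamma\psi^2q\,\xi\cdot\nabla q+O(s^2)\psi^2q^2,\\
\dv(q^2\psi^2rx)&=2\gamma\psi^2q\,\xi\cdot\nabla q-4s^2\gamma\psi q^2+(d+4+O(s))\gamma\psi^2q^2,\\
P_{\psi^3\xi,0}[\pm\kappa]&=-6\gamma\psi^2(\xi\cdot\nabla q)^2+\bigl(3s^2\psi^2-\tfrac{d+4}2\psi^3\bigr)r\nabla q\cdot\nabla q
+O(s)\psi^3|\CD q|^2.
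\end{align*}
It follows that
\begin{equation}\label{three}
\begin{gathered}
E=6D+O(s^2)H,\qquad s\dot H=2D+(d+4+O(s))H,\\
s\dot E=12G+(d+4+O(s))E+O(s^3)H.
\end{gathered}
\end{equation}
Where $H>0$, the ratio $\vartheta=E/H\ge0$ therefore satisfies
\[
s\dot\vartheta\ge\frac{2D(6D-E)}{H^2}-c_3s(1+\vartheta)\ge-c_4s(1+\vartheta),
\]
so $(1+\vartheta)e^{c_4s}$ is nondecreasing.

If $H(s_0)>0$, then $\vartheta$ is bounded on the largest interval $(s_1,s_0]$ on which $H>0$. By \eqref{three}, $s\dot H\le c_5H$ there, and hence $H(s)\ge H(s_0)(s/s_0)^{c_5}$. Continuity forces $s_1=0$, and the inequality then contradicts flatness. So $H(s_0)=0$ and $\alpha(B_{s_0/2})=0$.

In the original coordinates, the size of this neighbourhood is bounded below as the flat point ranges over a compact subset of $O$. The flat points therefore form an open and relatively closed subset of $O$. This subset meets every component, so it is all of $O$. By a finite covering,
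\begin{equation}\label{vanish}
\alpha(\Lambda)=0\quad\hbox{for every compact }\Lambda\subset O.
\end{equation}

\medskip
\noindent\emph{The contradiction.} Let the compact sets $\Lambda_j$ increase to $O$, and put
\[
\Theta_j=(r'+t_0r'')\nabla q\cdot\nabla q-\omega^2\kappa q^2+j(P_0+1_{\Lambda_j}q^2).
\]
For some $j$ the integral of $\Theta_j$ is coercive on $V$. Otherwise there are $q_j$ with $\|q_j\|=1$ on which it is at most $1/j$. A subsequence converges weakly in $V$ and strongly in $L^2$ to some $q$. By lower semicontinuity, $q$ satisfies the three constraints in the theorem and the integral in \eqref{H} is not positive. Hence $q=0$. But then $\nabla q_j\to0$ in $L^2$, which is impossible.

For this $j$, \eqref{transfer} gives $\av{\Theta_j}>0$. On the other hand, $r'\nabla q\cdot\nabla q-\omega^2\kappa q^2\le P_{0,1}[\pm\kappa]$ and $r''\nabla q\cdot\nabla q\le P_0$. So \eqref{state} and \eqref{vanish} give $\av{\Theta_j}\le0$. This contradiction proves \eqref{LMI}, and with it Theorem 3.

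The proof gives no estimate of the constants. Note, however, that \eqref{LMI} is a pointwise matrix inequality, linear in the unknowns, so a candidate can be checked without solving a wave problem. By section 4, a single constant comparison medium then gives a Hashin--Shtrikman minimum principle for the whole class $\CK$, with no added squares.

\medskip
\noindent\emph{Sharpness.} For real Lipschitz $r$ the result is complete, in that the following are equivalent:
\begin{enumerate}
\item[(i)] one operator $M$ satisfies \eqref{m} and \eqref{Q} for all $k\in\CK$;
\item[(ii)] every medium in $\CK$ is nonresonant;
\item[(iii)] either $\eta>0$ on a set of positive measure, or \eqref{H} holds for all nonzero $q\in V$.
\end{enumerate}
Theorem 3 shows that (iii) implies (i), and Theorem 1 that (i) implies (ii). If (iii) fails, the lowest eigenvalue of $-\dv r\nabla-t\omega^2\kappa$ is nonnegative at $t=0$ and nonpositive at $t=1$. So some $k=t\kappa\in\CK$ is resonant, and (ii) fails.

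Dissipation cannot be dispensed with even for a single nonresonant medium. Consider a homogeneous lossless fluid with rigid walls, so that $V=H^1(\Omega)$. Take $q_1=\cos(b\cdot x)$ and $q_2=\sin(b\cdot x)$, where $b\cdot rb=\omega^2k$. For any $M$ of the form \eqref{M}, with $\nu$ the outward normal,
\[
R(q_1)+R(q_2)=-\int_{\partial\Omega}n\,\nu\cdot r\nabla(q_1^2+q_2^2)\,dS=0.
\]
Thus \eqref{Q} fails at every frequency.

The Lipschitz condition cannot be weakened to a H\"older condition when $d\ge3$. Filonov (2001) constructed a positive definite real $r$, H\"older continuous of every order less than one, for which $-\dv r\nabla$ has a compactly supported eigenfunction. Placing the dissipation outside its support gives a resonant body. Finally, the obstruction at the end of section 3 applies equally to a lossless acoustic inclusion in a matrix of complex density.

\section{Variational principles for electrodynamics}

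With the time factor $e^{i\omega t}$, Maxwell's equations take the form \eqref{prob}, where $u$ is the electric field, $T$ is the curl, $C=\mu^{-1}$ and $\rho=\varepsilon$. The space $V$ is $H_0({\rm curl})$ or $H({\rm curl})$, according as the tangential electric or magnetic field is prescribed. On a bounded Lipschitz domain, both $H_0({\rm curl})\cap H({\rm div})$ and $H({\rm curl})\cap H_0({\rm div})$ embed compactly in $L^2$ (Picard 1984). This gives \eqref{compact}. Theorem 2 therefore holds for every nonresonant body with bounded symmetric $\varepsilon$ and $\mu$ such that $\varepsilon'\gg0$ and $\mu'\gg0$.

For fields independent of the axial coordinate of an isotropic cylinder, with the electric field along the axis, the equation is that of section 5 with $d=2$, $r=1/\mu$ and $k=\varepsilon$. If $\mu$ is real, positive and Lipschitz, Theorem 3 gives a local minimum principle for any passive dielectric that absorbs somewhere. We have not obtained a corresponding local principle for the three-dimensional Maxwell system.

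\section*{Appendix: Construction of the null density}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove \eqref{Jacobi}, identifying densities with symmetric matrices. The point is to obtain bounded coefficients although $P$ is only measurable. Let $P_{11}$ be the block of $P$ acting on $\nabla q$. Test the hypothesis with $\zeta\cos(t\,b\cdot x)$ and $\zeta\sin(t\,b\cdot x)$, where $\zeta\in C_c^\infty(\Omega)$, add, and let $t\to\infty$. This shows that $P_{11}\ge cI$ almost everywhere.

Let $\widetilde V$ be the space of $W^{1,1}$ functions vanishing on $\partial\Omega_0$. Let $\CB_j$ be the set of pairs $(b,\beta)$, consisting of a vector field and a function, with $|(b,\beta)|\le j$ almost everywhere and
\[
\int_\Omega(b\cdot\nabla\phi+\beta\phi)\,dx=0\quad\hbox{for all }\phi\in\widetilde V.
\]
Each such pair gives a null density $\CN=2q\,b\cdot\nabla q+\beta q^2$, because $q^2\in\widetilde V$ for $q\in V$. Let $\CM$ be the convex set of integrable matrix fields
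\[
\mu=\begin{pmatrix}g&h\\h^T&\varrho\end{pmatrix}\ge0,\qquad\int_\Omega\tr\mu\,dx=1.
\]
The infimum over $\CM$ of $\int(P+\CN):\mu$ is the essential infimum of the least eigenvalue of $P+\CN$. If \eqref{Jacobi} fails, it is nonpositive for every element of every $\CB_j$.

The set $\CB_j$ is convex and weak-$*$ compact, and the integral is affine and continuous in each argument. So the maximum over $\CB_j$ and the infimum over $\CM$ can be exchanged (Sion 1958). By the Hahn--Banach theorem, the maximum of $\int\CN:\mu$ over $\CB_j$ is $j$ times the $L^1$ distance from $(2h,\varrho)$ to $\{(\nabla\phi,\phi):\phi\in\widetilde V\}$. Hence there are $\mu_j\in\CM$ and $\phi_j\in\widetilde V$ with
\begin{equation}\label{A1}
\int_\Omega P:\mu_j\,dx+j\,\|(2h_j-\nabla\phi_j,\ \varrho_j-\phi_j)\|_{L^1}\le1/j.
\end{equation}
The first term is bounded, so the norm tends to zero and $\phi_j$ is bounded in $W^{1,1}$. Along a subsequence $\varrho_j$ converges in $L^1$, and thus $q_j=\varrho_j^{1/2}$ converges in $L^2$ to some $q\ge0$.

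Put $y_j=h_j/q_j$ where $q_j>0$, and $y_j=0$ elsewhere. Positivity of $\mu_j$ gives
\[
\mu_j=(y_j,q_j)\otimes(y_j,q_j)+\diag(e_j,0),\qquad e_j\ge0.
\]
Along a further subsequence $y_j\rightharpoonup y$ in $L^2$, so $\nabla\phi_j\rightharpoonup2qy$ in $L^1$. Since $\widetilde V$ is weakly closed, $q^2\in\widetilde V$ and $\nabla(q^2)=2qy$. The functions $(q^2+\delta^2)^{1/2}-\delta$ then lie in $V$ and have gradient $qy/(q^2+\delta^2)^{1/2}$. Letting $\delta\to0$ shows that $q\in V$ and $\nabla q=y\,1_{\{q>0\}}$.

The weak limit of $z_j=y_j-\nabla q$ vanishes where $q>0$, while $\CD q$ vanishes where $q=0$. The cross terms therefore disappear in the limit, and
\[
\int_\Omega(P-cI):\mu_j\,dx=\int_\Omega\CD q\cdot(P-cI)\CD q\,dx
+\int_\Omega(P_{11}-cI):(z_j\otimes z_j+e_j)\,dx+o(1).
\]
Both integrals on the right are nonnegative. Thus $\int P:\mu_j\ge c-o(1)$, which contradicts \eqref{A1}.

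\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Acharya, A. (2026). A new perspective in linear Cauchy elasticity: variational minimum principles for statics, dynamics, and heterogeneous materials. arXiv:2606.24782.

Barnsley, M. F. and P. D. Robinson (1974). Bivariational bounds. \emph{Proc. R. Soc. Lond. A} 338, 527--533.

Cherkaev, A. V. and L. V. Gibiansky (1994). Variational principles for complex conductivity, viscoelasticity, and similar problems in media with complex moduli. \emph{J. Math. Phys.} 35, 127--145.

de Figueiredo, D. G. and J.-P. Gossez (1992). Strict monotonicity of eigenvalues and unique continuation. \emph{Comm. Partial Differential Equations} 17, 339--346.

Filonov, N. (2001). Second-order elliptic equation of divergence form having a compactly supported solution. \emph{J. Math. Sci.} 106, 3078--3086.

Garofalo, N. and F.-H. Lin (1986). Monotonicity properties of variational integrals, $A_p$ weights and unique continuation. \emph{Indiana Univ. Math. J.} 35, 245--268.

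Graham, I. G., O. R. Pembery and E. A. Spence (2019). The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances. \emph{J. Differential Equations} 266; arXiv:1801.08095.

Harrach, B., V. Pohjola and M. Salo (2019). Monotonicity and local uniqueness for the Helmholtz equation. \emph{Anal. PDE} 12; arXiv:1709.08756.

Makrakis, G., C. Makridakis, D. Mitsoudis, M. Plexousakis and T. Pryer (2025). Variational principles for the Helmholtz equation: application to finite element and neural network approximations. arXiv:2511.13217.

Milton, G. W. (2017). Bounds on complex polarizabilities and a new perspective on scattering by a lossy inclusion. arXiv:1704.06832.

Milton, G. W. (2018). A new route to finding bounds on the generalized spectrum of many physical operators. arXiv:1803.03726.

Milton, G. W., P. Seppecher and G. Bouchitt\'e (2009). Minimization variational principles for acoustics, elastodynamics and electromagnetism in lossy inhomogeneous bodies at fixed frequency. \emph{Proc. R. Soc. A} 465, 367--396.

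Milton, G. W. and J. R. Willis (2010). Minimum variational principles for time-harmonic waves in a dissipative medium and associated variational principles of Hashin--Shtrikman type. \emph{Proc. R. Soc. A} 466; arXiv:1001.2773.

Moiola, A. and E. A. Spence (2014). Is the Helmholtz equation really sign-indefinite? \emph{SIAM Rev.} 56, 274--312.

Morawetz, C. S. and D. Ludwig (1968). An inequality for the reduced wave operator and the justification of geometrical optics. \emph{Comm. Pure Appl. Math.} 21, 187--203.

Picard, R. (1984). An elementary proof for a compact imbedding result in generalized electromagnetic theory. \emph{Math. Z.} 187, 151--164.

Richins, R. B. and D. C. Dobson (2012). A numerical minimization scheme for the complex Helmholtz equation. \emph{ESAIM Math. Model. Numer. Anal.} 46; arXiv:1007.5319.

Rosenberg, L., L. Spruch and T. F. O'Malley (1960). Upper bounds on scattering lengths when composite bound states exist. \emph{Phys. Rev.} 118, 184--192.

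Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.

Zhu, J. (2016). Quantitative uniqueness of elliptic equations. \emph{Amer. J. Math.} 138; arXiv:1312.0576.

\endgroup
\end{document}
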